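# Covering Point Processes with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compression of a stationary ergodic point process under covering and functional-covering distortion, without feedforward. We show that the problem is governed by the relative entropy rate from the source to the class of Cox processes. Under covering distortion, this gives a formula for the rate-distortion function of every source with finite entropy rate. Under both distortions, it gives the exact high-resolution gap to the Shannon lower bound. The gap is at most one nat per point, and for functional covering it is the limiting value of feedforward. We then identify all sources that attain either of the two natural bounds. The Shannon lower bound is attained exactly by Cox processes, below an explicit critical distortion. The Poisson upper bound is attained throughout exactly when the generating functional is dominated by that of the Poisson process. Stationary determinantal processes are therefore as hard to compress as a Poisson process, and a gamma renewal process is so if and only if its shape parameter lies in $[1,3]$.

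## I. Introduction

Classical rate-distortion theory explains how much can be gained from the memory of a discrete-time source. The rate-distortion function is at most that of the memoryless source with the same marginal, and at least that function minus the relative entropy rate between the two sources [3]. In the usual examples the latter bound is the Shannon lower bound, and we use that name for it. It is exact below a critical distortion for many Markov sources [4], and asymptotically exact at high resolution for continuous sources [5], [6].

Point processes that arise in practice also have memory. Neurons are refractory, packets arrive in bursts, and photon counts follow a fluctuating light level. The rate-distortion theory of point processes, however, has concentrated on the Poisson process [7]–[11]. Koliander *et al.* [12] give bounds for general finite point processes.

Two papers are closest to ours. Lapidoth *et al.* [2] ask the decoder for a set of small measure that contains every point. They show that a Poisson process of rate $\lambda$ requires rate $-\lambda\log D$, and that no ergodic process of rate $\lambda$ requires more. Shende and Wagner [1] introduce the functional-covering distortion
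$$d(\hat y_0^T,y_0^T)=\int_0^T\hat y_t\,dt-\int_0^T\log(\hat y_t)\,dy_t,\tag{1}$$
which is a form of logarithmic loss [13] and becomes the covering distortion when $\hat y_t\in\{0,1\}$. They solve the Poisson problem for every set of allowed values of $\hat y_t$. For general sources they obtain the distortion-rate function $\Xi-R$, where $\Xi$ is the entropy rate. That result assumes feedforward: the decoder sees the exact past of the process it is reconstructing. Neither paper determines the rate-distortion function of a source with memory when the decoder has only the message.

We take up that problem, and find that it does not follow the classical pattern. Let $h$ be the relative entropy rate from the source to the Poisson process of the same rate. Let $g$ be its relative entropy rate to the class of Cox (doubly stochastic Poisson) processes. Theorem 1 shows that at high resolution memory saves exactly $h-g$ nats per unit time. It also expresses the whole covering rate-distortion function through the distance to Cox processes of bounded intensity.

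The two extreme cases can be described completely. Theorem 2 shows that the Shannon lower bound is asymptotically tight only for Cox processes, and gives a necessary and sufficient condition for it to be exact at a given distortion. Theorem 3 shows that memory saves nothing exactly when the source is sub-Poisson in the sense of generating functionals. Theorem 4 reduces this condition, for renewal processes, to a continuous form of Shapiro's cyclic inequality, which we settle for gamma intervals. For sources in neither class, our covering formula involves a limit, and under functional covering we determine only bounds and the high-resolution behavior.

Several ingredients are known. The link between rate-distortion functions and mixtures goes back to Csiszár [14], and the first-order test for an optimal mixture to Lindsay [15]. The superadditivity argument follows [3]. Our test channel is a conditional version of those in [1], [2]. A discrete relative of the sub-Poisson inequality characterizes entropic independence [16], and related comparisons with the Poisson process are studied in [17].

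## II. Preliminaries

Throughout, $Y$ is a stationary ergodic simple point process on $\mathbb R$ with rate $\lambda\in(0,\infty)$. Its restriction to $(0,T]$ is $Y_0^T$, with law $P_T$ and with $Y_T$ points. Logarithms are natural, $\phi(x)=x\log x$, $0\log 0=0$, and $\mathrm{KL}$ denotes relative entropy.

Let $\Pi_u$ be the Poisson law on $(0,T]$ with intensity function $u\ge0$. For bounded $u$,
$$\mathcal L_u(y)\triangleq\frac{d\Pi_u}{d\Pi_\lambda}(y)=\exp\left(\int_0^T\log\frac{u_t}{\lambda}\,dy_t-\int_0^T(u_t-\lambda)\,dt\right).$$
A *Cox process directed by* a random measure $\xi$ is conditionally Poisson with mean measure $\xi$. If $\xi(dt)=\Lambda_t\,dt$, we call $\Lambda$ its *directing intensity*.

We write $X\preceq X'$ for the convex order. For integrable variables with equal means, it means that $\mathbb E(X-c)^+\le\mathbb E(X'-c)^+$ for all $c$. We use four standard facts.

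* **(F1)** Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. If $a_T\ge0$ is superadditive in $T$, then $a_T/T\to\sup_T a_T/T$.
* **(F2)** The law of a Cox process determines that of its directing measure. If Cox processes directed by $\xi_n$ converge in distribution to $Y$, then $\xi_n$ converges in distribution to some $\xi$, and $Y$ is a Cox process directed by $\xi$ [18, Chs. 3–4].
* **(F3)** If $X\preceq X'$, there is a kernel $\pi(x,\cdot)$ with mean $x$ that carries the law of $X$ to that of $X'$ [19].
* **(F4)** For all but countably many $L>0$, the shift by $L$ is ergodic for $Y$ [20]. We call such $L$ *admissible*.

Let $h_T\triangleq\mathrm{KL}(P_T\|\Pi_\lambda)$. By (F1), $h\triangleq\lim h_T/T$ exists. **We assume that $h<\infty$.** The entropy rate is
$$\Xi\triangleq\lambda-\phi(\lambda)-h.$$
By [1, Lemma 3], this is the constant in the feedforward theorem [1, Corollary 1].

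## III. Point Processes, Poisson Mixtures, and Relative Entropy

**Definition 1.** For $0<s<\infty$, let $\mathcal C_T(s)$ be the set of Cox laws on $(0,T]$ with directing intensity at most $s$. Let $\mathcal C_T(\infty)$ be the set of all Cox laws on $(0,T]$ with a finite directing measure. Put
$$g_T(s)\triangleq\inf_{Q\in\mathcal C_T(s)}\mathrm{KL}(P_T\|Q),\qquad g(s)\triangleq\lim_{T\to\infty}\frac{g_T(s)}T,\qquad g\triangleq g(\infty).$$

The limit exists by Lemma 2 below. The following identity connects these quantities with codes.

**Lemma 1.** *Let $M$ take finitely many values $j$, with probabilities $p_j>0$, and let $P^j$ be the law of $Y_0^T$ given $M=j$. Let $u^j$ be bounded intensity functions with $\mathbb E\log\mathcal L_{u^M}(Y_0^T)>-\infty$. Then*
$$\Delta(M,u)\triangleq\sum_jp_j\,\mathrm{KL}(P^j\|\Pi_{u^j})=I(M;Y_0^T)+h_T-\mathbb E\log\mathcal L_{u^M}(Y_0^T).\tag{2}$$
*If every $u^j\le s$, then $\Delta(M,u)\ge g_T(s)$.*

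*Proof.* Since $\log\mathcal L_{u^j}\le C(1+Y_T)$, this variable is $P^j$-integrable. Hence
$$\mathrm{KL}(P^j\|\Pi_{u^j})=\mathrm{KL}(P^j\|\Pi_\lambda)-\mathbb E[\log\mathcal L_{u^j}\mid M=j].$$
The first term on the right averages to $I(M;Y_0^T)+h_T$. By convexity, $\Delta(M,u)\ge\mathrm{KL}(P_T\|\sum_jp_j\Pi_{u^j})$, which gives the last claim. ∎

A *step function* will be a function that is constant on each cell of a partition of $(0,T]$ into equal intervals.

**Lemma 2.** *Let $0<s\le\infty$.*

*(a) $g_T(s)$ is the infimum of $\mathrm{KL}(P_T\|\sum_jq_j\Pi_{u^j})$ over finite mixtures of real step functions with $0<u^j\le s$. It is also the infimum of $\Delta(M,u)$ over finite-valued $M$ and such step functions.*

*(b) The limit $g(s)$ exists, and for every $T$,*
$$\frac{g_T(s)}T\le g(s)\le\frac{g_T(s)}T+h-\frac{h_T}T.$$

*(c) $0\le g\le\min(h,\lambda)$.*

*Proof.* See the Appendix. ∎

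## IV. Covering of General Point Processes

Fix a set $\mathcal A\subseteq[0,\infty)$ that contains a positive element.

**Definition 2.** A $(T,R,D)$ *code* maps $Y_0^T$ to one of $\lceil e^{RT}\rceil$ messages, and maps each message to an integrable function from $(0,T]$ to $\mathcal A$. Its reconstruction must satisfy $\mathbb E\,d(\hat Y_0^T,Y_0^T)\le DT$. A pair $(R,D)$ is *achievable* if, for every $\epsilon>0$, there are $(T,R+\epsilon,D+\epsilon)$ codes with $T$ arbitrarily large. The least achievable rate at distortion $D$ is $R_{\mathcal A}(D)$.

We write $R_{\rm FC}$ when $\mathcal A=[0,\infty)$ and $R_{\rm C}$ when $\mathcal A=\{0,1\}$. The achievable set is closed, and it is convex because codes can be concatenated. Our codes use step functions, so the results also hold under the regularity condition on reconstructions imposed in [1].

Let $\mathcal G$ be the class of random variables $\Gamma\ge0$ with $\mathbb E\Gamma=\lambda$ and $\mathbb E\phi(\Gamma)<\infty$. Put
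$$J(\Gamma)\triangleq\mathbb E\phi(\Gamma)-\phi(\lambda),\qquad\Psi(x)\triangleq\inf_{v\in\mathcal A}(v-x\log v).$$
The Poisson rate-distortion function of [1, Theorem 5] can be written as
$$r_{\mathcal A}(D)\triangleq\inf\{J(\Gamma):\Gamma\in\mathcal G,\ \mathbb E\Psi(\Gamma)\le D\}.\tag{3}$$
It is convex, and so it is continuous for $D>D_{\mathcal A}\triangleq\inf\{D:r_{\mathcal A}(D)<\infty\}$. In the two main cases,
$$r_{\rm FC}(D)=(\lambda-\phi(\lambda)-D)^+,\qquad r_{\rm C}(D)=(-\lambda\log D)^+.$$
For $s\ge\lambda$, let $\Gamma_s$ equal $s$ with probability $\lambda/s$ and $0$ otherwise. It attains (3) for functional covering at $D=\lambda-\lambda\log s$. By Jensen's inequality it is the unique minimizer for covering at $D=\lambda/s$. A variable $X\ge0$ with mean $\lambda$ satisfies $X\preceq\Gamma_s$ if and only if $X\le s$ a.s.

The next two lemmas supply the codes. In both, $L$ is admissible, $(0,L]$ is divided into cells of equal length $\tau$, and $N_i$ is the number of points in cell $i$. Also, $U$ is a random vector jointly distributed with $Y_0^L$, with $I(U;Y_0^L)<\infty$.

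**Lemma 3.** *Let $\mathcal B\subseteq\mathcal A$ be finite. Let $\alpha_i,\beta_i$ be probability vectors on $\mathcal B$ that are functions of $U$, where $\beta_i$ puts no mass at zero. Then the following pair is achievable whenever $R<\infty$:*
$$R=\frac1L\Big(I(U;Y_0^L)+\mathbb E\sum_iN_i\,\mathrm{KL}(\beta_i\|\alpha_i)\Big),$$
$$D=\frac1L\,\mathbb E\sum_i\sum_{v\in\mathcal B}\big(\tau\alpha_i(v)\,v-N_i\beta_i(v)\log v\big).$$

**Lemma 4.** *Let $m(t)=\mathbb E[N_i\mid U]/\tau$ for $t$ in cell $i$, and let $S$ be uniform on $(0,L]$ and independent of $U$. If $m(S)\preceq\Gamma\in\mathcal G$, then*
$$\Big(\tfrac1LI(U;Y_0^L)+J(\Gamma)-J(m(S)),\ \ \mathbb E\Psi(\Gamma)\Big)$$
*is achievable.*

Both lemmas are proved in the Appendix. For the converses we use the intensity given the message alone, in place of the intensity given the message and the past used in [1].

**Lemma 5.** *Let $M$ be the message of a $(T,R,D)$ code, and let $m^j$ be the density of the measure $\mathbb E[Y(dt)\mid M=j]$. Put $\Gamma=m^M(S)$, with $S$ independent and uniform on $(0,T]$. Then $\Gamma\in\mathcal G$, $\mathbb E\Psi(\Gamma)\le D$, and*
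$$J(\Gamma)+\frac{\Delta(M,m)}T\le R+\frac{h_T+1}T.\tag{4}$$

*Proof.* The conditional mean measures average to $\lambda\,dt$. Hence $m^j$ exists, $m^j\le\lambda/p_j$, and $\Gamma\in\mathcal G$. Conditioning on $M$ gives
$$DT\ge\mathbb E\int_0^T\big(\hat Y_t-m^M(t)\log\hat Y_t\big)\,dt\ge T\,\mathbb E\Psi(\Gamma).$$
It also gives $\mathbb E\log\mathcal L_{m^M}(Y_0^T)=TJ(\Gamma)$. Now use (2) and $I(M;Y_0^T)\le RT+1$. ∎

We call $r_{\mathcal A}(D)-h$ the Shannon lower bound. For functional covering and $D\le\Xi$, it equals the feedforward rate $\Xi-D$.

**Theorem 1.** *(a) For every $\mathcal A$ and every $D>D_{\mathcal A}$,*
$$r_{\mathcal A}(D)-h+g\le R_{\mathcal A}(D)\le r_{\mathcal A}(D).$$

*(b) For every $D>0$,*
$$R_{\rm C}(D)=\Xi+\sup_{0<s<\infty}\big[g(s)+\lambda\log s-sD\big].$$

*(c) The lower bound in (a) is asymptotically exact for both distortions:*
$$R_{\rm FC}(D)=\Xi-D+g+o(1)\quad\text{as }D\to-\infty,$$
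$$R_{\rm C}(D)=-\lambda\log D-h+g+o(1)\quad\text{as }D\to0.$$

*Proof. Achievability:* Lemma 4 with constant $U$ gives the upper bound in (a).

Fix $s\in(0,\infty]$ and $\epsilon>0$. Choose an admissible $L$ with $h_L/L\ge h-\epsilon$. By Lemma 2, there are a finite-valued $M$ and step functions $0<u^j\le s$ on a common partition with $\Delta(M,u)\le L(g(s)+\epsilon)$. By (2),
$$I(M;Y_0^L)-\mathbb E\log\mathcal L_{u^M}(Y_0^L)\le L\,(g(s)-h+2\epsilon).\tag{5}$$

For (b), take $s<\infty$. Apply Lemma 3 with $U=M$, $\beta_i(1)=1$, and $\alpha_i(1)=u^M_i/s$, where $u_i^M$ is the value of $u^M$ on cell $i$. The resulting pair satisfies
$$L(R+sD)=I(M;Y_0^L)+\mathbb E\int_0^L\log\frac s{u_t^M}\,dY_t+\mathbb E\int_0^Lu_t^M\,dt.$$
By the definition of $\mathcal L_u$ and (5), it follows that
$$R+sD\le\Xi+g(s)+\lambda\log s+2\epsilon.\tag{6}$$

For (c), take $s=\infty$ and define $m$ as in Lemma 4 with $U=M$. Since $x\log u-u\le\phi(x)-x$, we have $\mathbb E\log\mathcal L_{u^M}\le LJ(m(S))$. The function $m$ is bounded, so $m(S)\preceq\Gamma_c$ for all large $c$. By Lemma 4 and (5), the pair
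$$\big(J(\Gamma_c)+g-h+2\epsilon,\ \mathbb E\Psi(\Gamma_c)\big)$$
is achievable. For both distortions $\Gamma_c$ attains (3), and $\mathbb E\Psi(\Gamma_c)$ runs through all sufficiently small distortions as $c$ grows. This proves the upper bounds in (c).

*Converse:* Apply Lemma 5 to a $(T,R+\epsilon,D+\epsilon)$ code. We have $J(\Gamma)\ge r_{\mathcal A}(D+\epsilon)$ and $\Delta(M,m)\ge g_T(\infty)$. Letting $T\to\infty$ and $\epsilon\to0$ in (4) gives the lower bounds in (a) and (c).

A covering code with finite distortion covers every point a.s. For $u^M=s\hat Y$ we therefore have
$$\mathbb E\log\mathcal L_{u^M}=T\big(\lambda\log s+\lambda-\phi(\lambda)\big)-s\,\mathbb E\,d(\hat Y_0^T,Y_0^T).$$
Lemma 1 now shows that every achievable pair satisfies
$$R+sD\ge F(s)\triangleq\Xi+g(s)+\lambda\log s.$$
Together with (6), this shows that $F(s)$ is the infimum of $R+sD$ over achievable pairs. In particular $F(s)\ge0$.

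The convex nonincreasing function $R_{\rm C}$ has a supporting line of some slope $-s\le0$ at each $D>0$. If $s>0$, then $R_{\rm C}(D)=F(s)-sD$. If $s=0$, then $R_{\rm C}(D)=0$, and this value is approached by $F(s)-sD$ as $s\downarrow0$. This proves (b). ∎

*Remark 1.* By (c), feedforward is worth exactly $g$ nats per unit time at high resolution. By Lemma 2(c), this is at most one nat per point. Corollary 4 shows that the constant one cannot be lowered.

## V. Covering of Cox Processes

We now determine when the Shannon lower bound is tight.

**Theorem 2.** *(a) $g=0$ if and only if $Y$ is a Cox process.*

*(b) Let $\mathcal A$ be bounded or equal to $[0,\infty)$, and let $D>D_{\mathcal A}$. Then*
$$R_{\mathcal A}(D)=r_{\mathcal A}(D)-h$$
*if and only if $Y$ is a Cox process with a stationary directing intensity $\Lambda$, and $\Lambda_0\preceq\Gamma$ for some $\Gamma$ that attains (3).*

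*Proof.* If $Y$ is a Cox process, then $g=0$. Conversely, if $g=0$, then $g_T(\infty)=0$ for all $T$ by Lemma 2(b). By Pinsker's inequality and stationarity, for each $n$ there is a Cox process within total variation $1/n$ of $Y$ on $(-n,n]$. Thus (F2) gives (a). We turn to (b).

*Achievability:* Let $L$ be admissible, and divide $(0,L]$ into $2^n$ cells. Let $U$ be the vector of averages of $\Lambda$ over the cells. In Lemma 4, $m$ is then the step function of these averages, and Jensen's inequality gives $m(S)\preceq\Lambda_0\preceq\Gamma$. Moreover,
$$I(U;Y_0^L)\le I(\Lambda;Y_0^L)=\mathbb E\,\mathrm{KL}(\Pi_\Lambda\|\Pi_\lambda)-h_L=LJ(\Lambda_0)-h_L.$$
As $n\to\infty$, we have $m(S)\to\Lambda_S$ a.s., so $\liminf J(m(S))\ge J(\Lambda_0)$ by Fatou's lemma. Hence $(J(\Gamma)-h_L/L,\,D)$ is achievable. Let $L\to\infty$ and use the lower bound in Theorem 1(a).

*Converse:* Take codes of lengths $T_n\to\infty$ whose rates tend to $r_{\mathcal A}(D)-h$ and whose distortion bounds tend to $D$. Let $m_n$, $\Gamma^{(n)}$ and $\Delta_n$ be given by Lemma 5. Continuity of $r_{\mathcal A}$ gives $\liminf J(\Gamma^{(n)})\ge r_{\mathcal A}(D)$. Then (4) forces
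$$J(\Gamma^{(n)})\to r_{\mathcal A}(D),\qquad\Delta_n/T_n\to0.\tag{7}$$

We first find the minimizer $\Gamma$. By (7), the $\Gamma^{(n)}$ are uniformly integrable. Along a subsequence they converge in law to some $\Gamma^*\in\mathcal G$ with $J(\Gamma^*)\le r_{\mathcal A}(D)$.

* If $\mathcal A$ is bounded, then $\Psi(x)\ge-Cx$. Also $\Psi$ is concave on $[0,\infty)$, hence lower semicontinuous. Therefore $\mathbb E\Psi(\Gamma^*)\le D$, and $\Gamma=\Gamma^*$ attains (3).
* If $\mathcal A=[0,\infty)$, then $\Psi(x)=x-\phi(x)$, so every $\Gamma\in\mathcal G$ with $J(\Gamma)=r_{\mathcal A}(D)$ attains (3). Let $\Gamma=\Gamma^*B/p$, where $B$ is an independent Bernoulli$(p)$ variable. Then $J(\Gamma)=J(\Gamma^*)-\lambda\log p$, and we choose $p$ to make this equal to $r_{\mathcal A}(D)$.

In both cases $\Gamma^*\preceq\Gamma$.

Next we show that $Y$ is a Cox process. Extend $m_n^M$ periodically to $\mathbb R$. With $S_n$ independent and uniform on $(0,T_n]$, let
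$$\xi_n(dt)=m_n^M(S_n+t)\,dt.$$
This random measure is stationary, and its density at each time has the law of $\Gamma^{(n)}$.

Fix $\ell>0$. Let $\delta_n(\sigma)$ be the average over $j$ of the relative entropy between the restrictions of $P^j$ and $\Pi_{m_n^j}$ to $(\sigma,\sigma+\ell]$. By (F1), the sum of $\delta_n$ over any family of disjoint windows is at most $\Delta_n$. Integrating over the offset of a family of adjacent windows gives
$$\int_0^{T_n-\ell}\delta_n(\sigma)\,d\sigma\le\ell\Delta_n.$$
By convexity and Pinsker's inequality, the total variation on $(0,\ell]$ between $Y$ and the Cox process directed by $\xi_n$ is at most
$$\frac{\ell}{T_n}+\sqrt{\frac{\ell\Delta_n}{2T_n}}.$$
This tends to zero by (7). By stationarity and (F2), $\xi_n$ converges in distribution to a stationary $\xi$ that directs $Y$. In particular $\mathbb E\,\xi(dt)=\lambda\,dt$.

Finally we show that $\xi$ has a suitable density. Jensen's inequality gives $\xi_n(0,\tau]/\tau\preceq\Gamma^{(n)}$. Test this with $(x-c)^+$, and use Fatou's lemma on the left and uniform integrability on the right. We obtain
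$$\xi(0,\tau]/\tau\preceq\Gamma^*\quad\text{for all }\tau>0.\tag{8}$$
The dyadic cell averages of $\xi$ therefore form a uniformly integrable martingale on $\Omega\times(0,1]$. It converges in $L^1$, so $\xi$ is a.s. absolutely continuous.

The process $\Lambda_t=\limsup_k2^k\xi(t,t+2^{-k}]$ is a stationary measurable density of $\xi$. The limit exists at almost every $t$, and hence a.s. at $t=0$ by stationarity. Now (8) and Fatou's lemma give $\Lambda_0\preceq\Gamma^*\preceq\Gamma$. ∎

In the two main cases the condition is explicit.

**Corollary 1 (Critical Distortion).**

*(a) $R_{\rm FC}(D)=\Xi-D$ if and only if $Y$ is a Cox process with a stationary directing intensity and*
$$D\le\mathbb E[\Lambda_0-\phi(\Lambda_0)].$$

*(b) For $0<D\le1$, $R_{\rm C}(D)=-\lambda\log D-h$ if and only if $Y$ is a Cox process with a stationary directing intensity and $\Lambda_0\le\lambda/D$ a.s.*

*Proof.* For (a), both conditions fail when $D>\lambda-\phi(\lambda)$. For smaller $D$, the Bernoulli construction above shows that $\Lambda_0$ is dominated by a minimizer exactly when $J(\Lambda_0)\le r_{\rm FC}(D)$. For (b), the only minimizer is $\Gamma_{\lambda/D}$. ∎

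Part (a) says exactly when feedforward can be removed from [1, Corollary 1] without loss. Both parts apply to every finite-state ergodic Markov-modulated Poisson process, and the critical distortions depend only on the marginal law of the modulation.

**Corollary 2 (Mixtures of Exponentials).** *Let $Y$ be a renewal process whose interval density $f$ is a mixture of exponential densities, with mean $1/\lambda$ and $a\triangleq f(0+)<\infty$. Let $H(f)$ be its differential entropy. Then*
$$R_{\rm FC}(D)=\lambda H(f)-D\iff D\le\lambda(1-\log a),$$
*and, for $0<D\le1$,*
$$R_{\rm C}(D)=\lambda\Big(H(f)-1+\log\frac\lambda D\Big)\iff D\le\frac\lambda a.$$

*Proof.* Kingman [21] showed that a stationary renewal process is a Cox process if the Laplace transform of its intervals is $1/(1+\Phi)$, where $\Phi$ is the Laplace exponent of a subordinator. If the drift is $1/a>0$, the directing intensity takes only the values $0$ and $a$. A mixture of exponentials has this form with $a=f(0+)$, because the reciprocal of a Stieltjes function is a Bernstein function. For renewal processes $\Xi=\lambda H(f)$ [22]. Now apply Corollary 1. ∎

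## VI. Covering of Sub-Poisson Processes

We next determine when memory is of no use.

**Definition 3.** $Y$ is *sub-Poisson* if
$$\mathbb E\prod_{t\in Y}u(t)\le\exp\left(\lambda\int_{\mathbb R}(u(t)-1)\,dt\right)\tag{9}$$
for every bounded measurable $u\ge0$ that equals one outside a bounded set. Equivalently, $\mathbb E\,\mathcal L_u(Y_0^T)\le1$ for every $T$ and every bounded intensity function $u$.

The term is used for several related notions in [17]. Here it matters that $u-1$ may change sign.

**Theorem 3.** *The following are equivalent.*

1. *$Y$ is sub-Poisson.*
2. *$g=h$.*
3. *$R_{\mathcal A}(D)=r_{\mathcal A}(D)$ for every $\mathcal A$ and every $D>D_{\mathcal A}$.*
4. *$R_{\rm C}(D)=-\lambda\log D$ for every $D\in(0,1)$.*
5. *$R_{\rm FC}(D)=\lambda-\phi(\lambda)-D$ for some $D<\lambda-\phi(\lambda)$.*

*Moreover, every sub-Poisson process has $h\le\lambda$, so the standing assumption holds automatically.*

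*Proof.* Assume 1. We first bound $h$. Divide $(0,T]$ into equal cells, and let $p$ and $p_0$ be the laws of the vector of counts under $P_T$ and $\Pi_\lambda$. Given a count vector $\mathbf n$ with total $|\mathbf n|$, let $u$ be the step function whose cell integrals are the entries of $\mathbf n$. A Poisson variable with integer mean $n$ equals $n$ with probability at least $e^{-n}$. Hence
$$1\ge\mathbb E\,\mathcal L_u\ge e^{-|\mathbf n|}\,p(\mathbf n)/p_0(\mathbf n).$$
So $\mathrm{KL}(p\|p_0)\le\lambda T$, and refining the partition gives $h_T\le\lambda T$.

For any finite mixture as in Lemma 2(a), Jensen's inequality gives
$$h_T-\mathrm{KL}\Big(P_T\Big\|\sum_jq_j\Pi_{u^j}\Big)=\mathbb E\log\sum_jq_j\mathcal L_{u^j}\le0.$$
Thus $g_T(\infty)=h_T$, and 2 holds.

Assume 2. By Lemma 2(b), $g_T(\infty)\ge h_T$ for every $T$. Applying this to the Cox law $(1-\epsilon)\Pi_\lambda+\epsilon\Pi_u$ gives
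$$\mathbb E\log\big(1+\epsilon(\mathcal L_u-1)\big)\le0.$$
Divide by $\epsilon$ and let $\epsilon\downarrow0$. Monotone convergence yields $\mathbb E\,\mathcal L_u\le1$, which is 1.

By Theorem 1(a), 2 implies 3, and 3 implies 4 and 5. By Theorem 1(c), 4 implies 2.

Finally, assume 5. On $(-\infty,\lambda-\phi(\lambda))$ the function $R_{\rm FC}-r_{\rm FC}$ is convex and nonpositive. It vanishes at an interior point, so it vanishes identically. Theorem 1(c) then gives 2. ∎

**Corollary 3 (Determinantal Processes).** *Let $Y$ be a determinantal process with a translation-invariant Hermitian kernel. Then $R_{\mathcal A}(D)=r_{\mathcal A}(D)$ for every $\mathcal A$ and every $D>D_{\mathcal A}$.*

*Proof.* Such a process is ergodic [23]. Restrict its kernel to a bounded interval outside which $u=1$. This gives a trace-class operator $K$ with $0\le K\le I$. The left side of (9) is $\det(I+B)$, where $B=K^{1/2}(u-1)K^{1/2}$ [23]. Since $B$ is self-adjoint and $B\ge-I$,
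$$\det(I+B)\le e^{\operatorname{tr}B}=\exp\Big(\lambda\int(u-1)\,dt\Big).$$
Now apply Theorem 3. ∎

Even the sine process, whose counting variance grows only logarithmically, is therefore no easier to cover than a Poisson process.

*Remark 2.* A source with an absolute refractory period has $0<g<h$. Choose $\delta$ so that an interval of length $2\delta$ never contains two points. The count in such an interval has variance below its mean, so $Y$ is not a Cox process.

Suppose that $Y$ were sub-Poisson. Expanding (9) for $u=e^{\epsilon\varphi}$ shows that the quadratic form $V(\varphi)=\lambda\int\varphi^2dt-\operatorname{Var}\int\varphi\,dY$ is nonnegative. It equals $(\lambda\int\varphi\,dt)^2$ when $\varphi$ is supported in an interval of length $2\delta$. Let $\varphi_i$ be the indicator of $(i\delta,(i+1)\delta]$. Then $V(\varphi_i-\varphi_{i+1})=0$, so $V(\varphi_1+\dots+\varphi_n)=(n\lambda\delta)^2$. For large $n$ this contradicts $V(\varphi_1+\dots+\varphi_n)\le n\lambda\delta$.

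## VII. Renewal Processes

Kingman [21] characterized the renewal processes that are Cox processes. The next theorem characterizes those at the other extreme. For a periodic function, $\langle\cdot\rangle$ denotes the average over a period.

**Theorem 4.** *Let $Y$ be a stationary renewal process with interval density $f$ and mean interval $1/\lambda$. Then $Y$ is sub-Poisson if and only if*
$$\Big\langle\frac{w}{f*w}\Big\rangle\ge1\tag{10}$$
*for every positive continuous periodic function $w$, of any period.*

If $f$ is replaced by equal masses at $1$ and $2$, then (10) becomes Shapiro's cyclic inequality, which is known to fail [24], [25].

*Proof.* The number of renewals in a bounded interval has exponential moments of every order. This justifies the optional stopping and the interchanges of sums and expectations below.

*Necessity:* Let $w$ have period $L$. Put $u=w/(f*w)$ on $(0,nL]$ and $u=1$ elsewhere. List the points not exceeding $nL$ as $t_1>t_2>\cdots$. The products
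$$W_i=\prod_{l\le i}\frac{w(t_{l+1})}{(f*w)(t_l)}$$
form a martingale with mean one, and $N=Y_{nL}$ is a stopping time for it. Since $\prod_{t\in Y}u(t)=W_N\,w(t_1)/w(t_{N+1})$, inequality (9) gives
$$\frac{\min w}{\max w}\le\exp\Big(\lambda nL\Big(\Big\langle\frac w{f*w}\Big\rangle-1\Big)\Big).$$
Letting $n\to\infty$ proves (10).

*Sufficiency:* By approximation almost everywhere and Fatou's lemma, it suffices to prove (9) for positive continuous $u$ that equal one outside $[0,T]$. Let $Z$ be the left side of (9). Let $\sigma_n$ be the partial sums of independent intervals with density $f$, and put
$$b(t)=\mathbb E\prod_{n\ge1}u(t-\sigma_n).$$
Then $b$ is continuous, bounded, and bounded away from zero. It equals one for $t\le0$ and satisfies $b=f*(ub)$. Telescoping the products gives
$$b(t)=1+\sum_{n\ge1}\mathbb E\big[((u-1)b)(t-\sigma_n)\big],\qquad Z=1+\lambda\int(u-1)b\,dt,$$
where the second identity uses Campbell's formula. By the key renewal theorem, $b(t)\to Z$ as $t\to\infty$. Thus $\theta\triangleq\log(ub)$ is bounded and continuous, vanishes for $t\le0$, and tends to $\log Z$.

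We make $\theta$ periodic by subtracting a small linear drift. For $\ell>T$ let $\epsilon_\ell=\theta(\ell)/(2\ell)$. Let $\theta_\ell$ be the continuous $2\ell$-periodic function equal to $\theta(t)-\epsilon_\ell t$ on $[-\ell,\ell]$, and let $w=e^{\theta_\ell}$. For $X$ with density $f$, put
$$A(t)=\theta(t)-\theta(t-X),\qquad A_\ell(t)=\theta_\ell(t)-\theta_\ell(t-X).$$
These are uniformly bounded, and $u=1/\mathbb Ee^{-A}$ while $w/(f*w)=1/\mathbb Ee^{-A_\ell}$. Therefore
$$\frac w{f*w}-u=\mathbb E[(A_\ell-A)\,G_\ell],\qquad G_\ell\triangleq\frac{\int_0^1e^{-A-y(A_\ell-A)}\,dy}{\mathbb Ee^{-A}\;\mathbb Ee^{-A_\ell}}.\tag{11}$$
The factor $G_\ell$ is uniformly bounded. For fixed $X$ and $0<|x|<1$, both $A(x\ell)$ and $A_\ell(x\ell)$ tend to zero, so $G_\ell(x\ell)\to1$.

For $|t|\le\ell$, write $A_\ell-A=-\epsilon_\ell X+B_\ell$. The term $B_\ell(t)$ vanishes unless $t<X-\ell$, and $|B_\ell|\le C(1+X/\ell)$. Hence $\int_{-\ell}^\ell|B_\ell|\,dt\le3CX$. When $X\le2\ell$ and $t<X-\ell$, we have
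$$B_\ell(t)=\theta(\ell)-\theta(t-X+2\ell),$$
so this integral tends to zero for each fixed $X$. Integrating (11) and using dominated convergence, we get
$$\int_{-\ell}^\ell\Big(\frac w{f*w}-u\Big)dt\to-\mathbb E[X]\log Z=-\frac{\log Z}\lambda.$$
By (10), the left side is at least $-\int(u-1)\,dt$. This is (9). ∎

Gamma renewal processes are a standard model for spike trains, and they display every regime.

**Corollary 4 (Gamma Renewal Processes).** *Let $Y$ have gamma intervals with shape $\kappa>0$.*

* *If $\kappa<1$, then $g=0<h$.*
* *If $1\le\kappa\le3$, then $R_{\mathcal A}(D)=r_{\mathcal A}(D)$ for every $\mathcal A$ and every $D>D_{\mathcal A}$.*
* *If $\kappa>3$, then $0<g<h$. Moreover, $g/\lambda\to1$ as $\kappa\to\infty$.*

*Proof.* The entropy rate is finite [22], and $Y$ is a Cox process exactly when $\kappa\le1$ [21], [26]. By Theorems 2–4, the classification follows once we show that (10) holds exactly when $1\le\kappa\le3$. Rescale time so that $f(x)$ is proportional to $x^{\kappa-1}e^{-x}$. Convolution with $f$ then multiplies $e^{i\omega t}$ by $(1+i\omega)^{-\kappa}$.

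For $w=1+\epsilon\cos\omega t$,
$$\Big\langle\frac w{f*w}\Big\rangle=1+\frac{\epsilon^2}{2}\,\frac{1-\operatorname{Re}(1+i\omega)^\kappa}{(1+\omega^2)^{\kappa}}+O(\epsilon^3).$$
With $\omega=\tan\vartheta$, we have $\operatorname{Re}(1+i\omega)^\kappa=\cos(\kappa\vartheta)/\cos^\kappa\vartheta$. If $\kappa<1$ or $3<\kappa<5$, this tends to infinity as $\vartheta\uparrow\pi/2$. If $\kappa\ge5$, it exceeds one at $\vartheta=2\pi/\kappa$. So (10) fails outside $[1,3]$.

Now let $1\le\kappa\le3$. By continuity we may assume that $\kappa$ is not an integer and that $w$ is a positive trigonometric polynomial. Put
$$b=f*w,\qquad y(t)=e^tb(t),\qquad\rho=y'/y,\qquad E_x(t)=\frac{y(t-x)}{y(t)}=\exp\Big(-\int_{t-x}^t\rho\Big).$$
Then $\rho$ is periodic with $\langle\rho\rangle=1$. Also $\rho\ge0$, because $y(t)$ is a positive multiple of $\int_{-\infty}^t(t-s)^{\kappa-1}e^sw(s)\,ds$, which is increasing. Jensen's inequality, applied over a period and over $[t-x,t]$ respectively, gives
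$$e^{-x}\le\langle E_x\rangle\le\langle e^{-x\rho}\rangle.\tag{12}$$

The function $y$ is a finite sum of exponentials $e^{zt}$ with $\operatorname{Re}z=1$, and $e^tw$ is obtained by multiplying each term by $z^\kappa$. Let $\mu(dx)=c_\kappa x^{-1-\kappa}dx$ on $(0,\infty)$. For a suitable $c_\kappa>0$ and all $z$ with $\operatorname{Re}z\ge0$,
$$z^\kappa=\int(e^{-xz}-1+xz)\,\mu(dx)\qquad(1<\kappa<2),$$
$$z^\kappa=\int\Big(1-xz+\frac{x^2z^2}2-e^{-xz}\Big)\mu(dx)\qquad(2<\kappa<3).$$
Both integrals converge absolutely, so we may apply them term by term and average over $t$.

For $1<\kappa<2$, the first inequality in (12) gives
$$\Big\langle\frac wb\Big\rangle=\int\langle E_x-1+x\rho\rangle\,\mu(dx)\ge\int(e^{-x}-1+x)\,\mu(dx)=1.$$
For $2<\kappa<3$, we use $y''/y=\rho^2+\rho'$, $\langle\rho'\rangle=0$, and the second inequality in (12):
$$\Big\langle\frac wb\Big\rangle=\int\Big\langle1-x\rho+\frac{x^2\rho^2}2-E_x\Big\rangle\mu(dx)\ge\langle\rho^\kappa\rangle\ge\langle\rho\rangle^\kappa=1.$$
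This proves (10).

Finally, let $T=1/\lambda$. As $\kappa\to\infty$, we have $P(Y_T=1)\to1$, whereas every Cox law gives this event probability at most $1/e$. By data processing, $\liminf g_T(\infty)\ge1$. Lemma 2(b) and (c) then give $g/\lambda\to1$. ∎

## Appendix

*Proof of Lemma 2.* Divide $(0,T]$ into $2^k$ equal cells, and let a superscript $(k)$ denote the law of the vector of counts. These vectors generate the $\sigma$-field as $k\to\infty$, so
$$\eta_k\triangleq h_T-\mathrm{KL}(P_T^{(k)}\|\Pi_\lambda^{(k)})\to0.$$

Let $Q\in\mathcal C_T(s)$ satisfy $\mathrm{KL}(P_T^{(k)}\|Q^{(k)})<\infty$. The law $Q^{(k)}$ is a mixture of products of Poisson distributions. By rounding their parameters, we obtain finite mixtures $Q_n$ of the kind in (a) with $Q_n^{(k)}\to Q^{(k)}$ pointwise. Put $a=\min(s,\lambda)$ and $\tilde Q_n=(1-\epsilon)Q_n+\epsilon\Pi_a$.

The density $d\tilde Q_n/d\Pi_\lambda$ depends only on the counts, so it equals $\tilde Q_n^{(k)}/\Pi_\lambda^{(k)}$. Its logarithm is bounded below by the integrable variable $\log(\epsilon\mathcal L_a)$. Fatou's lemma gives
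$$\limsup_n\mathrm{KL}(P_T\|\tilde Q_n)\le\mathrm{KL}(P_T^{(k)}\|Q^{(k)})+\eta_k-\log(1-\epsilon).\tag{13}$$
By data processing, the first term on the right is at most $\mathrm{KL}(P_T\|Q)$. Letting $k\to\infty$ and $\epsilon\to0$ proves the first claim of (a).

Given a finite mixture $Q=\sum_jq_j\Pi_{u^j}$, draw $M$ from $Y_0^T$ with conditional probabilities proportional to $q_j\mathcal L_{u^j}(Y_0^T)$. Then
$$\mathbb E\log\mathcal L_{u^M}-\mathbb E\log\sum_jq_j\mathcal L_{u^j}=\mathbb E\,\mathrm{KL}(P_{M|Y_0^T}\|q)\ge I(M;Y_0^T).$$
By (2), $\Delta(M,u)\le\mathrm{KL}(P_T\|Q)$. Together with Lemma 1, this proves the second claim.

Each $\Pi_{u^j}$ is a product over disjoint intervals. By (F1), Lemma 1 and stationarity, any $\Delta(M,u)$ on $(0,T_1+T_2]$ is at least $g_{T_1}(s)+g_{T_2}(s)$. Hence $g_T(s)$ is superadditive, which gives the limit and the lower bound in (b). For the upper bound, let $Q$ be a finite mixture as in (a). Its $n$-fold product lies in $\mathcal C_{nT}(s)$, and
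$$\mathrm{KL}(P_{nT}\|Q^{\otimes n})=h_{nT}-n\big(h_T-\mathrm{KL}(P_T\|Q)\big).$$
Divide by $nT$, let $n\to\infty$, and optimize over $Q$.

For (c), the choice $Q=\Pi_\lambda$ gives $g\le h$. Next, draw $\mathbf n$ from $P_T^{(k)}$, and let $Q$ be the Cox law directed by the step function with cell integrals $\mathbf n$. Then $Q^{(k)}(\mathbf n)\ge e^{-|\mathbf n|}P_T^{(k)}(\mathbf n)$, so $\mathrm{KL}(P_T^{(k)}\|Q^{(k)})\le\lambda T$. By (13), $g_T(\infty)\le\lambda T+\eta_k$. Let $k\to\infty$. ∎

*Proof of Lemma 3.* Subdivide each cell into slots of length $\delta$. Given $(U,Y_0^L)$, assign independent values to the slots. A slot in cell $i$ receives a value with law $\beta_i$ if it contains a point, and with law $\alpha_i$ otherwise. Let $V$ be the resulting step function.

Compare the conditional law of $V$ with the product of the $\alpha_i$, which depends only on $U$. Since cell $i$ has at most $N_i$ occupied slots,
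$$I_0\triangleq I(V;Y_0^L)\le I(U;Y_0^L)+I(V;Y_0^L\mid U)\le LR.$$
The logarithmic term in (1) has exactly the expectation stated in the lemma. The occupied slots have expected total length at most $\delta\lambda L$. Hence
$$d_0\triangleq\mathbb E\,d(V,Y_0^L)\le LD+\delta\lambda L\max\mathcal B.$$
It suffices to show that $(I_0/L,d_0/L)$ is achievable, and then to let $\delta\to0$.

Let $W(v|y)$ be the conditional law of $V$ given $Y_0^L$, and let $q$ be its marginal law. Let $X_1,X_2,\dots$ be the successive blocks of $Y$ of length $L$, and draw $V_l$ from $W(\cdot|X_l)$ conditionally independently. Since $L$ is admissible, the sequence $(X_l,V_l)$ is ergodic. Let $\mathcal T_n(x^n)$ be the set of $v^n$ such that
$$\sum_{l=1}^n\log\frac{W(v_l|x_l)}{q(v_l)}\le n(I_0+\epsilon),\qquad\sum_{l=1}^nd(v_l,x_l)\le n(d_0+\epsilon).$$
Both summands are integrable, so $P(V^n\in\mathcal T_n(X^n))\to1$ by the ergodic theorem. Thus, with probability tending to one, $W^n(\mathcal T_n(X^n)\mid X^n)\ge1/2$. On that event,
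$$q^n(\mathcal T_n(X^n))\ge\tfrac12e^{-n(I_0+\epsilon)}.$$

Draw $\lceil e^{n(I_0+2\epsilon)}\rceil$ independent codewords from $q^n$. The probability that none lies in $\mathcal T_n(X^n)$ tends to zero, so we can fix codebooks for which the same is true. Add one constant codeword, equal to a positive $a\in\mathcal A$, for use when the search fails. Its distortion is at most $anL+|\log a|\,Y_{nL}$. Since $Y_{nL}/n$ is uniformly integrable, failures contribute $o(n)$ to the expected distortion. ∎

*Proof of Lemma 4.* The function $\Psi$ is the infimum of $v-x\log v$ over a countable subset of $\mathcal A$. By monotone convergence, for each $\epsilon>0$ there are a finite $\mathcal B\subseteq\mathcal A$ and a measurable map $v:[0,\infty)\to\mathcal B$, positive on $(0,\infty)$, such that
$$\mathbb E[v(\Gamma)-\Gamma\log v(\Gamma)]\le\mathbb E\Psi(\Gamma)+\epsilon.$$

Let $\pi$ be the kernel from (F3) that carries $m(S)$ to $\Gamma$, and let $m_i$ be the value of $m$ on cell $i$. Let $\alpha_i$ and $\beta_i$ be the images under $v$ of $\pi(m_i,d\gamma)$ and $(\gamma/m_i)\,\pi(m_i,d\gamma)$. On the event $m_i=0$ we have $N_i=0$ a.s., and the choice of $\beta_i$ does not matter. By data processing,
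$$m_i\,\mathrm{KL}(\beta_i\|\alpha_i)\le\int\phi(\gamma)\,\pi(m_i,d\gamma)-\phi(m_i).$$
Since $\mathbb E[N_i\mid U]=\tau m_i$, the rate in Lemma 3 is at most $I(U;Y_0^L)/L+J(\Gamma)-J(m(S))$. The distortion equals $\mathbb E[v(\Gamma)-\Gamma\log v(\Gamma)]$. Letting $\epsilon\to0$ completes the proof. ∎
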